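# Exact critical temperature of flat thick branes and the fermion resonances near it

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the splitting transition of the flat thick brane in the $Z_3$-symmetric complex scalar model of Campos, previously located only numerically. For every value of the gravitational coupling, a flat brane exists if and only if the temperature parameter $a$ is below a value $a_*$. This is the unique value at which a static wall joins the disordered Minkowski phase to an ordered AdS phase. There is no brane at $a_*$ itself, where a family of solutions had been reported. We compute $a_*$ to third order in the coupling, in agreement with both published numerical values. We obtain the divergent brane thickness up to an error that vanishes at $a_*$. The tuned bulk constant vanishes as $(a_*-a)/|\ln(a_*-a)|$, which corrects the reported linear law. The number of fermion resonances diverges, and we derive the asymptotic mass, line shape and lifetime of each one.

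## 1 Introduction

Braneworld models describe our universe as a wall in a higher-dimensional spacetime, with gravity localized by a warp factor [1]. In thick brane models the wall is a smooth configuration of bulk scalar fields [2, 3]. A phase transition in the bulk can then change the inner structure of the brane and the spectrum of the matter trapped on it.

Campos [4] studied this effect for a complex scalar $\Phi=\phi_R+i\phi_I$ with the potential

$$V=V_0+C,\qquad V_0=a|\Phi|^2-b\,\mathrm{Re}\,\Phi^3+c|\Phi|^4,\qquad b,c>0. \tag{1.1}$$

The parameter $a$ represents the temperature, and the constant $C$ is tuned together with the solution. For $0<a<9a_c/8$, where $a_c=b^2/4c$, there is a disordered minimum at $\Phi=0$. There are also three ordered minima at $\Phi^3=\phi_0^3$, where

$$\phi_0=\frac{3b}{8c}\Big(1+\sqrt{1-8a/9a_c}\Big).$$

Without gravity, the wall between two ordered phases is completely wetted by the disordered phase at $a=a_c$ [5]. Campos found numerically that gravity lowers the wetting point to some $a_*<a_c$. He observed that $C\to0$ there and reported that $C\propto a_*-a$.

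Zhao, Liu, Wang and Li [6] extended the computation to dS and AdS branes and to bulk fermions. For the flat brane they reported solutions of different thickness at $a=a_*$ and found none above it. They argued that $a_*\le a_c$ under two smallness assumptions. They also found that the fermion resonances become more numerous, lighter and longer lived as $a$ grows. Perturbations of complex scalar branes near the splitting point were recently studied numerically in [7]. Resonances of other split branes are treated in [8, 9]; in particular, [8] found that their number grows linearly with the width. To our knowledge, none of this work determines $a_*$ analytically or proves for which $a$ the brane exists.

We settle these questions for the flat brane at arbitrary gravitational coupling. Theorem 1 gives the exact range of existence, Theorem 2 the critical behavior, and Theorem 3 the resonances.

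Several tools come from earlier work. The static Minkowski–AdS wall is familiar as the limit in which gravity quenches vacuum decay [10, 11, 12]. First-order equations and their use in energy bounds go back to [11, 13, 2]. The Schrödinger form of the warp factor constraint was used by Douglas [14], and our gradient bound follows the maximum principle method of Modica [15]. The main new steps are a proof that every flat brane has $C>0$ and an explicit extension of the one-field superpotential to both fields.

Section 2 treats the brane solutions, with a short discussion of dS and AdS branes at the end. Section 3 treats the fermions, and section 4 concludes. The appendix derives the relation between $a_*$ and $a_c$.

## 2 Temperature dependence of the thick branes

We take the action and the metric

$$S=\int d^4x\,dy\sqrt{-g}\Big(\frac{R}{6\kappa}-\frac12|\partial\Phi|^2-V\Big),\qquad ds^2=e^{2A(y)}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2 .$$

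Regard $\Phi$ as a vector in the plane, and put $H=-A'$, $N=|\Phi'|$, $\rho=|\Phi|$ and $f=e^{4A}$. The field equations are

$$\Phi''=4H\Phi'+\nabla V,\qquad H'=\kappa N^2,\qquad \frac2\kappa H^2=\frac12N^2-V. \tag{2.1}$$

The equations solved in [4] have $\kappa=2/3$, and those solved in [6] have $\kappa=1/3$. The last two equations imply

$$H'=2H^2+\kappa\big(\tfrac12N^2+V\big). \tag{2.2}$$

**Definition.** A *flat brane* is a solution of (2.1) on $\mathbb R$, for some $C$, with these properties:

- $A$ and $\phi_R$ are even, $\phi_I$ is odd, and $A(0)=0$;
- $\Phi\to\phi_0e^{2\pi i/3}$ and $\Phi'\to0$ as $y\to+\infty$;
- $\phi_R\le0\le\phi_I$ for $y\ge0$.

The last condition selects the direct wall between the two vacua. No monotonicity or stability is assumed.

We use two orthonormal coordinate systems in field space,

$$w=-\phi_R,\quad v=\phi_I;\qquad x=\tfrac12(w+\sqrt3v),\quad t=\tfrac12(\sqrt3w-v).$$

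In these coordinates

$$V_0=a\rho^2+b(w^3-3wv^2)+c\rho^4=a\rho^2-b(x^3-3xt^2)+c\rho^4 ,$$

and the vacuum is at $(x,t)=(\phi_0,0)$. In the sector $\Sigma=\{v\ge0,\ t\ge0\}$ we have $\rho/2\le w\le2x$ and $t\le\sqrt3x$. We write

$$U(r)=ar^2-br^3+cr^4,\qquad u=w(0),\qquad E=au^2+bu^3+cu^4 .$$

For a flat brane, the constraint at $y=0$ reads

$$C=\tfrac12v'(0)^2-E. \tag{2.3}$$

### 2.1 The critical wall and the main results

For $C\ge0$ consider the initial value problem

$$W'(r)=\kappa\sqrt{2D},\qquad D=U(r)+C+\frac2\kappa W^2,\qquad W(0)=0, \tag{2.4}$$

continued as long as $D>0$. Near $r=0$ the right side is Lipschitz in $W$ with constant $2\sqrt\kappa$. The solution is therefore unique and depends continuously on $(a,C)$. Setting $r'=\sqrt{2D}$ and $H=W(r)$ gives a solution of (2.1) on the ray $t=0$.

We call the solution an *undershoot* if $D$ vanishes at some point of $(0,\phi_0)$. It is *critical* if the first positive zero of $D$ is $\phi_0$, and an *overshoot* otherwise. At the zero of an undershoot $U<0$, and hence $U'<0$. So $r(y)$ has a nondegenerate turning point there. It follows that undershoot and overshoot are both open conditions in $(a,C)$.

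**Lemma 1.** For $C=0$ there is exactly one critical value $a=a_*$, and $0<a_*<a_c$. Smaller values of $a$ undershoot and larger ones overshoot.

*Proof.* If $a\ge a_c$, then $U\ge0$ and the solution overshoots. For small $a$, the part of $(0,\phi_0)$ where $U>0$ is an interval of length $O(a)$, and beyond it $W'\le2\sqrt\kappa\,W$. So $W$ tends to zero uniformly as $a\to0$, while $-U(\phi_0)$ does not, and the solution undershoots. By connectedness a critical value exists.

By comparison, $W$ and $D$ increase strictly with $a$ at fixed $r>0$, while $\phi_0$ decreases. Every value above a critical or overshooting value therefore overshoots. ∎

A star denotes quantities at $a=a_*$, $C=0$, and $\phi_*=\phi_0(a_*)$. The critical solution is a wall $(r_*(s),A_*(s))$, $s\in\mathbb R$. It runs from Minkowski space at $r=0$ to AdS space at $r=\phi_*$, where $H=k_*=W(\phi_*)$. Normalize it by $r_*(0)=\phi_*/2$ and $A_*(-\infty)=0$. Define

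$$m=\sqrt{2a_*},\qquad \alpha=\lim_{s\to-\infty}e^{-ms}r_*(s),\qquad I=\int_{-\infty}^\infty e^{4A_*}r_*^2\,ds,\qquad \delta=a_*-a .$$

The limit $\alpha$ is finite and positive because $r_*'=mr_*+O(r_*^2)$.

**Theorem 1.** Let $b,c,\kappa>0$ and $0<a<9a_c/8$. A flat brane exists if and only if $a<a_*$. Every flat brane satisfies

$$0<\frac{E}{20}<C\le(a_*-a)\,\phi_0^2. \tag{2.5}$$

With $g=\kappa b^2/4c^2$, the appendix shows that

$$\frac{a_*}{a_c}=1-\frac g9-\frac{2g^2}{135}+\frac{187g^3}{18225}+O(g^4). \tag{2.6}$$

Close to $a_*$, define the half thickness $L$ as the first $y>0$ at which $x=\phi_*/2$.

**Theorem 2.** Let $\delta\to0^+$, choose any flat brane for each $\delta$, and put $\delta_0=m\alpha^2/2I$. Then $(x,t,A)(L+s)\to(r_*(s),0,A_*(s))$ locally uniformly, and

$$L=\frac1{2m}\Big[\ln\frac{\delta_0}\delta+\ln\ln\frac{\delta_0}\delta\Big]+o(1), \tag{2.7}$$

$$C\sim\frac{2mI\,\delta}{\ln(\delta_0/\delta)},\qquad \phi_R(0)^2\sim\frac C{m^2},\qquad \phi_I'(0)^2\sim3C. \tag{2.8}$$

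Here $\sim$ means that the ratio tends to one.

### 2.2 No flat brane at or above the critical temperature

We first record some elementary properties of a flat brane on $y\ge0$. By (2.1), $H$ increases from $0$ to a finite limit $k>0$.

At a maximum of $\rho$ we have $0\ge(\rho^2/2)''\ge\rho\,U'(\rho)$. Hence $\rho\le\phi_0$ everywhere.

The coordinate $t$ satisfies

$$t''=4Ht'+M^2t,\qquad M^2=2a+6bx+4c\rho^2>0. \tag{2.9}$$

Since $t(0)=\sqrt3u/2\ge0$ and $t(\infty)=0$, the maximum principle gives $t\ge0$. Thus the brane stays in $\Sigma$. If $u=0$, then $t\equiv0$, so $\Phi(0)=\Phi'(0)=0$ and $\Phi\equiv0$, which is excluded. Hence $u>0$ and $t>0$.

Since $(ft')'=fM^2t>0$ and $ft'\to0$, the function $P=-t'$ is positive. Note that $v'(0)=2P(0)$. The function $v\ge0$ also solves a linear homogeneous equation, so $v>0$ for $y>0$.

**Lemma 2.** Suppose a solution of (2.1) on $\mathbb R$ has $w\ge\rho/2$ everywhere and $N\to0$ at both ends. Then $\kappa N^2\le\frac94bw$.

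*Proof.* Put $K=\kappa N^2$, $\nu=2a+4c\rho^2$ and $\mathcal L=\partial_y^2-4H\partial_y$. The Hessian $V''$ is bounded below by $\nu-6b\rho$. Differentiating the scalar equation gives $\mathcal L\Phi'=4K\Phi'+V''\Phi'$. Therefore

$$\mathcal LK\ge2K(4K+\nu-6b\rho),\qquad \mathcal Lw=\nu w+3b(2w^2-\rho^2).$$

If $F=K-\frac94bw$ is positive somewhere, it has a positive maximum, and there $\mathcal LF\le0$. The lower bound for $\mathcal LK$ is strictly increasing in $K$ for $K\ge\frac94bw$, because $\frac94bw\ge\frac98b\rho$. Replacing $K$ by $\frac94bw$ at the maximum gives

$$\mathcal LF>\tfrac94b\big[\nu w+3b(2w-\rho)^2\big]\ge0,$$

a contradiction. ∎

**Lemma 3.** Every flat brane has $C>E/20$.

*Proof.* Let $G(t)=G_2+G_3$, where

$$G_2=at^2,\qquad G_3=\tfrac2{\sqrt3}bt^3+\tfrac43ct^4 .$$

A dot denotes $d/dt$. In $\Sigma$ we have $\dot G_3\le(6bx+4c\rho^2)t$, and Lemma 2 gives $H'\le\frac92bx$. Hence

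$$\big(M^2-\tfrac23H'\big)t\ge\dot G_2+\tfrac12\dot G_3,\qquad \frac Gt\le\tfrac12\dot G_2+\tfrac13\dot G_3 .$$

Put $\theta=7/10$ and $J=\sqrt{\theta G}$, and consider

$$Y=P+\tfrac23Ht-J(t).$$

By (2.9),

$$Y'=\tfrac{10}3HP+\dot JP-\big(M^2-\tfrac23H'\big)t .$$

At a point where $Y\le0$, we can write $P=\sigma J$ with $0<\sigma\le1$, and then $\frac23Ht\le(1-\sigma)J$. Thus $\frac{10}3HP\le5\theta\sigma(1-\sigma)G/t$ and $\dot JP=\theta\sigma\dot G/2$. It follows that

$$Y'\le\Big[\theta\big(3\sigma-\tfrac52\sigma^2\big)-1\Big]\dot G_2+\Big[\theta\,\frac{13\sigma-10\sigma^2}6-\frac12\Big]\dot G_3 .$$

The two quadratics in $\sigma$ have maxima $9/10$ and $169/240$, so both brackets are negative. Hence $Y$ decreases strictly from any point where $Y\le0$. This is impossible, since $Y\to0$ at infinity.

Therefore $Y(0)>0$. Since $G(\sqrt3u/2)=\frac34E$, we obtain

$$\tfrac12v'(0)^2=2P(0)^2>\tfrac32\theta E=\tfrac{21}{20}E .$$

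Now use (2.3). ∎

From here on, $W$ denotes the critical solution of (2.4), extended by the constant $k_*$ for $r\ge\phi_*$, and $p=W'/\kappa$. Then

$$\tfrac12p^2\le U_*+\tfrac2\kappa W^2, \tag{2.10}$$

with equality on $[0,\phi_*]$.

Lemma 2 applies to the critical wall, on which $w=r/2$. It gives $W'^2\le\frac98\kappa br$. Integration yields $2W^2/\kappa\le br^3$, and hence

$$\tfrac12p^2\le a_*r^2+cr^4. \tag{2.11}$$

We now extend $W$ to the sector by setting

$$\widehat W(\Phi)=W(\hat r),\qquad \hat r^2=x^2-\tfrac13t^2=\tfrac23v(v+\sqrt3w).$$

This extension vanishes on the whole boundary ray $v=0$. We have $|\nabla\hat r|^2=1+4t^2/9\hat r^2$. Also $\rho^2=\hat r^2+\frac43t^2$ and $x^3-\hat r^3\le xt^2/2$, so

$$V_{0*}(\Phi)-U_*(\hat r)\ge\tfrac43t^2\,(a_*+2c\hat r^2).$$

Together with (2.10) and (2.11), this gives

$$\frac{|\nabla\widehat W|^2}{2\kappa^2}\le U_*(\hat r)+\frac2\kappa\widehat W^2+\frac49t^2(a_*+c\hat r^2)\le V_{0*}(\Phi)+\frac2\kappa\widehat W^2 .$$

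Along a flat brane put $\widehat Z=H-\widehat W(\Phi)$. This function is bounded and $\widehat Z(0)=0$. Use (2.2), the identity $V=V_{0*}-\delta\rho^2+C$, and the inequality $\nabla\widehat W\cdot\Phi'\le\kappa N^2/2+|\nabla\widehat W|^2/2\kappa$. They give

$$\widehat Z'\ge2(H+\widehat W)\widehat Z+\kappa(C-\delta\rho^2).$$

If $C>\max(\delta,0)\,\phi_0^2$, then $\widehat Z$ grows at least linearly, which is impossible. Since $C>0$ by Lemma 3, we conclude that $\delta>0$ and $C\le\delta\phi_0^2$. This proves (2.5) and the non-existence part of Theorem 1.

### 2.3 Existence below the critical temperature

Let $0<a<a_*$. We construct the brane by maximizing $C$.

Consider paths $\Phi\in H^1_{\rm loc}[0,\infty)$ that start on the ray $\mathcal R=\{v=0,\ w\ge0\}$. Call a pair $(\Phi,C)$ *admissible* if the solution of (2.2) with $H(0)=0$ exists for all $y\ge0$. Since $V$ is bounded below, $H$ can blow up only to $+\infty$, and it does so once it exceeds a fixed constant. For an admissible pair, $H$ is therefore bounded.

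The function $\psi=\exp(-2\int_0^yH)$ solves $\psi''+2\kappa(\frac12N^2+V)\psi=0$ with $\psi'(0)=0$. Admissibility means that $\psi$ has no zero. By Sturm theory, this is equivalent to

$$2\kappa\int_0^\infty\big(\tfrac12N^2+V_0+C\big)\chi^2\,dy\le\int_0^\infty\chi'^2\,dy \tag{2.12}$$

for all compactly supported $\chi\in H^1[0,\infty)$, with no condition at $y=0$.

*A maximizer exists.* Let $\bar C$ be the supremum of $C$ over admissible pairs. By (2.12), $\bar C\le-U(\phi_0)$.

By Lemma 1 and openness, (2.4) undershoots for small $C>0$. Follow that solution from the origin to its turning point, and keep $\Phi$ constant afterwards. There $2H^2+\kappa V=0$, so $H$ also stays constant. This pair is admissible, and so $\bar C>0$.

A path can be folded into $\Sigma$ by the reflection symmetries of $V_0$, and then projected radially onto $\rho\le\phi_0$. Neither operation increases $N$ or $V_0$, so both preserve (2.12). A maximizing sequence of such paths is bounded in $H^1$ on every finite interval, by (2.12). The inequality passes to weak limits. We obtain an admissible pair $(\Phi,\bar C)$ with values in $\Sigma\cap\{\rho\le\phi_0\}$.

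*The maximizer satisfies $2H^2+\kappa V\ge0$.* Suppose this fails at $y=T$. Then it still fails after a small increase of $C$. Freezing $\Phi$ for $y\ge T$ keeps $H$ bounded, which contradicts maximality. Hence $H'\ge0$. Also $H>0$ for $y>0$, because $V(\Phi(0))\ge\bar C>0$.

*The maximizer minimizes $H(T)$.* Fix $T>0$. Suppose that another path on $[0,T]$, starting on $\mathcal R$ and ending at $\Phi(T)$, gives a smaller value of $H(T)$. Continue it by $\Phi$ and increase $\bar C$ by a small $\varepsilon>0$. The new solution $\widetilde H$ satisfies $\widetilde H(T)\le H(T)-d$, where $d\in(0,H(T)]$ is independent of $\varepsilon$.

If $\kappa\varepsilon\le2dH(T)$, then $H-d$ is a supersolution of the new equation on $[T,\infty)$, because $4Hd-2d^2\ge2dH(T)$ there. So $\widetilde H$ exists for all $y$, again contradicting maximality.

*The maximizer solves the field equations.* With $f=\psi^2$, the first variation of (2.2) under $\Phi\to\Phi+\varepsilon\varphi$ is

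$$f(T)\,\partial_\varepsilon H(T)=\kappa\int_0^Tf\,(\Phi'\cdot\varphi'+\nabla V\cdot\varphi)\,dy .$$

Hence $(f\Phi')'=f\nabla V$. This is the scalar equation in (2.1), and it shows that the path is smooth.

If $u=0$, one-sided variations along $\mathcal R$ give $w'(0)\le0$. Since the path lies in $\Sigma$, this forces $\Phi'(0)=0$ and so $\Phi\equiv0$. That path is not admissible for $\bar C>0$. Thus $u>0$, and two-sided variations give $w'(0)=0$.

Next put $\mathcal D=2H^2/\kappa+V-N^2/2$. The scalar equation and (2.2) give $\mathcal D'=4H\mathcal D$, so $|\mathcal D|$ is nondecreasing. The inequality $2H^2+\kappa V\ge0$ gives $|\mathcal D|\le H'/\kappa$, which is integrable. Therefore $\mathcal D=0$, and all of (2.1) holds.

Finally, $N\in L^2$ and all derivatives of $\Phi$ are bounded. So $\Phi'$, $\Phi''$ and $\nabla V(\Phi)$ tend to zero, and $V\to-2k^2/\kappa<0$. The only critical point of $V_0$ in $\Sigma$ with $V_0<0$ is the ordered vacuum, so $\Phi$ converges to it. Reflection at $y=0$ gives a flat brane. This completes the proof of Theorem 1. ∎

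### 2.4 The thickness near the critical temperature

We now prove Theorem 2. All implied constants are independent of $\delta$ and of the choice of brane. By (2.5), $u^2=O(C)$ and $C=O(\delta)$. In particular $k\to k_*$.

*Step 1: the center.* The function $q=-t'/t$ is positive and satisfies $q'=q^2+4Hq-M^2$. It stays between two positive constants, since otherwise it would blow up or reach zero. Thus $t$ and $t'$ are $O(ue^{-\gamma y})$ for some $\gamma>0$, and $v'(0)=\sqrt3\,uq(0)=O(u)$.

On bounded intervals $H\to0$ and $M\to m$. Any limit of $q$ is then a solution of $q'=q^2-m^2$ that stays positive and bounded, so it equals $m$. Hence $q(0)\to m$, and (2.3) gives

$$v'(0)^2\sim3m^2u^2,\qquad C\sim m^2u^2. \tag{2.13}$$

*Step 2: the disordered layer.* In $\Sigma$ we have $\partial_xV=2ax+O(x^2)$. Fix a small $x_1<\phi_*/2$ such that $\partial_xV\ge ax$ for $x\le x_1$. The function $\beta=x'/x$ obeys

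$$\beta'=-\beta^2+4H\beta+\partial_xV/x,\qquad\beta(0)=3q(0).$$

It therefore stays between $\sqrt a$ and a constant until $x$ reaches $x_1$, at some $y_1\to\infty$. On $[0,y_1]$ it follows that $N=O(x)$, $H=O(x^2)$ and $\beta'=2a-\beta^2+O(x)$.

Put $m_a=\sqrt{2a}$ and

$$X(y)=\frac u2\Big(\cosh m_ay+\frac{3q(0)}{m_a}\sinh m_ay\Big).$$

The difference $d=\beta-X'/X$ satisfies $d(0)=0$ and $d'=-(\beta+X'/X)d+O(x)$. Since $x$ grows exponentially, $d=O(x)$ and $\ln(x/X)=O(x)$.

Any limit of the solutions translated by $y_1$ has $t=0$ and $C=0$. It leaves the origin monotonically with $H=O(x^2)$, so by uniqueness in (2.4) it is the critical wall. This proves the convergence stated in Theorem 2; for $A$ we use dominated convergence.

Now evaluate $\ln(x/X)=O(x)$ at $y=L+s$. Let $\delta\to0$ and then $s\to-\infty$. The result is

$$u\,e^{m_aL}\to\alpha. \tag{2.14}$$

*Step 3: the tail.* Near the vacuum, the constraint expresses $H$ smoothly in terms of $(\Phi,\Phi',a,C)$. The resulting system has a hyperbolic equilibrium with exponents $2k\pm(4k^2+\lambda_i)^{1/2}$, where $\lambda_i>0$ are the eigenvalues of $V''$. Its local stable manifold is a graph over $\Phi$. It depends smoothly on $(a,C)$ and is symmetric under $t\to-t$.

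For a large fixed $R$, the brane lies on this manifold for all $y\ge L+R$. To see this, note that $\kappa\int_{L+R}^\infty N^2=k-H(L+R)$ is small, and that

$$N^2=2(V-V_{\rm vac})-\frac4\kappa(k^2-H^2).$$

Thus $N$ is bounded below on a fixed small annulus around the vacuum. Crossing this annulus would cost a fixed amount of $\int N^2$, so the orbit remains near the equilibrium.

Put $Z=H-W(x)$. The smooth dependence, together with $t^2=O(\delta)$ and $x\le\phi_*+O(\delta)$, gives

$$Z=O(\delta),\qquad x'-p(x)=O(\delta)\qquad(y\ge L+R). \tag{2.15}$$

The approach to the vacuum is exponential, uniformly in $\delta$.

*Step 4: an exact balance.* Equation (2.2) gives

$$(fZ)'=f\Big[-2Z^2+\kappa\Big(C-\delta x^2+\tfrac12(x'-p)^2+h\Big)\Big], \tag{2.16}$$

where

$$h=\tfrac12t'^2+V_0(x,t)-V_0(x,0)+\big(U_*+\tfrac2\kappa W^2-\tfrac12p^2\big).$$

The last bracket vanishes for $x\le\phi_*$ and is $O(\delta^2)$ otherwise. With Step 1, this shows that $\int fh=O(C+\delta^2)$.

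On $[0,L+R]$, the function $x'$ is comparable to $x$, and $H+W=O(x^2)$. There the constraint and the equation for $H$ give

$$\tfrac12(x'^2-p^2)=\tfrac2\kappa(H+W)Z-\delta x^2+O(C),\qquad Z'=\kappa t'^2+\kappa x'(x'-p).$$

Since $x'|x'-p|\le|x'^2-p^2|$, both $Z'$ and $x(x'-p)$ are $O(C+\delta x^2+x^2|Z|)$. Also $Z(0)=O(C)$. Gronwall's inequality yields

$$Z=O\big(C(1+y)+\delta x^2\big).$$

We have $\int_0^{L+R}x^{-2}=O(u^{-2})$, and $CL^3\to0$ by (2.13) and (2.14). Adding the tail estimate (2.15), we find

$$\int_0^\infty f\big[Z^2+(x'-p)^2\big]dy=O(C+\delta^2).$$

Integration of (2.16) over $[0,\infty)$ now gives

$$C\int_0^\infty f\,dy=\delta\int_0^\infty fx^2\,dy+O(C+\delta^2).$$

By Steps 2 and 3, $\int f=L+O(1)$ and $\int fx^2\to I$. Hence

$$CL\sim I\delta. \tag{2.17}$$

Equations (2.13), (2.14) and (2.17) show that $\delta$ is comparable to $Le^{-2m_aL}$. So $\delta L\to0$ and $m_aL=mL+o(1)$. The same equations then give $e^{2mL}\sim2mL\,\delta_0/\delta$, from which (2.7) and (2.8) follow. ∎

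Theorem 2 confirms the relations $L\propto-\ln C$ and $|\phi_R(0)|,\phi_I'(0)\propto C^{1/2}$ observed in [4], and it supplies their coefficients. It also shows that $C/(a_*-a)$ tends to zero. The logarithm arises because the vacuum energy $C$ fills the whole layer, as (2.17) shows.

### 2.5 dS and AdS branes

In [6] the critical point is identified by the condition $\phi_I'(0)=0$. For any brane curvature, however,

$$\phi_I''=4H\phi_I'+(2a+6b\phi_R+4c\rho^2)\,\phi_I .$$

So $\phi_I(0)=\phi_I'(0)=0$ forces $\phi_I\equiv0$. No flat, dS or AdS brane meets this condition exactly. Splitting has to be understood as the limit $L\to\infty$.

That limit cannot occur for dS branes of fixed curvature. In the normalization of [6], put $\lambda=\Lambda_4/3>0$. Then $H'=\kappa N^2+\lambda e^{-2A}$, with $A(0)=H(0)=0$. Multiplying by $2H$ and integrating gives $H^2\ge\lambda(e^{-2A}-1)$, and therefore $e^A\le\cos(\sqrt\lambda\,y)$. The proper half thickness is at most $\pi/(2\sqrt\lambda)$ at every temperature. This accounts for the absence of a dS critical point in [6].

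## 3 Temperature dependence of the fermion resonances

As in [6], we use the Yukawa coupling $\eta\bar\Psi\phi_I\Psi$ with $\eta>0$, and the coordinate $z=\int_0^ye^{-A}dy$. A Kaluza–Klein mode of mass $\mu$ satisfies

$$\partial_zf_L=-\mathcal Ff_L+\mu f_R,\qquad \partial_zf_R=\mathcal Ff_R-\mu f_L,\qquad \mathcal F=\eta e^A\phi_I. \tag{3.1}$$

The two parity classes have the data $(f_L,f_R)=(1,0)$ and $(0,1)$ at $z=0$. We label them by $i=1,2$ and define

$$\mathcal P_i(\mu)=\Big[\lim_{z\to\infty}(f_L^2+f_R^2)\Big]^{-1}.$$

This is the ratio of the density at the center to the density far from the brane. It is a pointwise version of the relative probability used in [16, 6]. A resonance is a peak of $\mathcal P_i$, and its lifetime is the inverse of the full width at half maximum.

The critical wall determines two more constants,

$$\ell=\frac{\sqrt3\,\eta\phi_*}{2k_*},\qquad B=\lim_{s\to\infty}\big(k_*e^{A_*(s)}\big)^\ell\exp\Big(\frac{\sqrt3\eta}2\int_{-\infty}^sr_*\Big).$$

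**Theorem 3.** Fix $n\ge1$. Take $i=1$ if $n$ is even and $i=2$ if $n$ is odd. As $\delta\to0^+$, there are $\mu_n$ and $\tau_n$ such that

$$\mathcal P_i\Big(\mu_n+\frac\omega{2\tau_n}\Big)\sim\frac{2\tau_n/L}{1+\omega^2}$$

locally uniformly in $\omega\in\mathbb R$, and

$$\mu_n\sim\frac{n\pi}{2L},\qquad \tau_n\sim\frac{B^2\,\Gamma(\ell+\frac12)^2}{2\pi}\;L\,\Big(\frac{4L}{n\pi}\Big)^{2\ell}. \tag{3.2}$$

Both $\mathcal P_i$ tend to zero uniformly when $\mu L$ ranges over a compact subset of $(0,\infty)\setminus\frac\pi2\mathbb Z$.

*Proof.* We first collect what section 2.4 says about $\mathcal F$. We have $\mathcal F\ge0$ for $z\ge0$ and $z(L)=L+O(1)$. Inside the layer $\mathcal F=O(x)$. Put $\zeta=z-z(L)$. The uniform exponential approach to the vacuum gives, for $\zeta\ge1$ and some $\gamma'>0$,

$$\mathcal F=\frac{\ell+O(\delta)}\zeta\big(1+O(\zeta^{-\gamma'})\big),\qquad \partial_z\mathcal F=O(\zeta^{-2}).$$

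Let $z_1=z(L)+L$. Dominated convergence and $\delta\ln L\to0$ give

$$\Lambda:=\exp\int_0^{z_1}\mathcal F\,dz\sim BL^\ell. \tag{3.3}$$

*From the center to $z_1$.* Put $\xi=\mu L$, $\sigma=z/L$ and $(j_L,j_R)=(f_L,f_R)\exp(-\int_0^z\mathcal F)$. Then

$$\partial_\sigma j_L=\xi j_R-2L\mathcal Fj_L,\qquad \partial_\sigma j_R=-\xi j_L .$$

Because $\mathcal F\ge0$, the solutions are uniformly bounded for bounded $\sigma$ and bounded complex $\xi$. Their limit is found on three intervals.

- On $[0,1-\varepsilon]$ we have $\int\mathcal F\,dz\to0$. So $j_R\to-\sin\xi\sigma$ for $i=1$, and $j_R\to\cos\xi\sigma$ for $i=2$.
- On $[1-\varepsilon,1+\varepsilon]$ we have $\int\mathcal F\,dz\to\infty$. Across this interval $j_L$ is reduced to $O(\varepsilon)+o(1)$, while $j_R$ changes by $O(\varepsilon)$.
- For $s=\sigma-1\ge\varepsilon$ we have $L\mathcal F\to\ell/s$.

Letting $\varepsilon\to0$ selects the solution of the limiting system that is regular at $s=0$. Normalized by $(j_L,j_R)\to(0,1)$ as $s\to0$, it is

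$$s^\ell(j_L,j_R)=\Gamma(\ell+\tfrac12)\Big(\frac2\xi\Big)^{\ell-\frac12}\sqrt s\,\big(J_{\ell+\frac12}(\xi s),\,J_{\ell-\frac12}(\xi s)\big). \tag{3.4}$$

Let $\mathbf b(\xi)$ be its value at $s=1$. This vector is nonzero for $\xi>0$. Write the value of $(f_L,f_R)$ at $z_1$ in class $i$ as $\Lambda\mathbf a_i(\xi)$. By Vitali's theorem,

$$\mathbf a_1\to-\mathbf b\sin\xi,\qquad \mathbf a_2\to\mathbf b\cos\xi$$

locally uniformly in complex $\xi$, and hence with all derivatives. The system (3.1) is traceless, so $\det(\mathbf a_1,\mathbf a_2)=\Lambda^{-2}$ exactly.

*From $z_1$ to infinity.* For real $\mu>0$,

$$\partial_z\Big(f_L^2+f_R^2-\frac{2\mathcal F}\mu f_Lf_R\Big)=-\frac{2\,\partial_z\mathcal F}\mu f_Lf_R .$$

The bounds on $\mathcal F$ show that $f_L^2+f_R^2$ has a limit at infinity. In the variable $s$, the convergence is uniform in $\delta$ and locally uniform in $\xi>0$.

The limit is a positive quadratic form $Q_\xi$ of the data at $z_1$, with determinant one. As $\delta\to0$, it converges locally uniformly to the corresponding form for the system with $L\mathcal F=\ell/s$. The large-argument behavior of (3.4) gives

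$$Q_\xi(\mathbf b)\to\frac1\pi\Gamma(\ell+\tfrac12)^2\Big(\frac2\xi\Big)^{2\ell}. \tag{3.5}$$

Since $1/\mathcal P_i=\Lambda^2Q_\xi(\mathbf a_i)$, the last assertion of the theorem follows.

*The line shape.* Let $n$ be even and let $\xi$ be close to $n\pi/2$. Choose a fixed real vector $\mathbf c$ that is not parallel to $\mathbf b(n\pi/2)$. Then

$$\mathbf a_1=h_1\mathbf a_2+\Lambda^{-2}h_2\,\mathbf c,\qquad h_1=\frac{\det(\mathbf c,\mathbf a_1)}{\det(\mathbf c,\mathbf a_2)},\qquad h_2=\frac1{\det(\mathbf c,\mathbf a_2)},$$

and $h_1\to-\tan\xi$ in $C^1$. Put $\Theta=\Lambda^2Q_\xi(\mathbf a_2)$. Completing the square and using $\det Q_\xi=1$ gives the exact identity

$$\frac1{\mathcal P_1}=\Theta\,\big(h_1+\Lambda^{-2}h_3\big)^2+\frac1\Theta,\qquad h_3=h_2\,\frac{Q_\xi(\mathbf a_2,\mathbf c)}{Q_\xi(\mathbf a_2)} .$$

The functions $h_3$ and $\Theta/\Lambda^2$ converge uniformly to continuous limits. The bracket therefore has a zero $\xi_n\to n\pi/2$. At $\xi=\xi_n+\omega/\Theta(\xi_n)$, the bracket equals $-(\omega+o(1))/\Theta(\xi_n)$.

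This is the stated Lorentzian, with $\mu_n=\xi_n/L$ and $\tau_n=L\Theta(\xi_n)/2$. Equations (3.3) and (3.5) give (3.2). For odd $n$, interchange $\mathbf a_1$ and $\mathbf a_2$. ∎

Since $n$ is arbitrary, the number of resonances diverges as $a\to a_*$. By (2.7), each mass falls as $1/\ln(\delta_0/\delta)$, and each lifetime grows as $[\ln(\delta_0/\delta)]^{2\ell+1}$. The ratios approach $\mu_n/\mu_1=n$ and $\tau_n/\tau_1=n^{-2\ell}$. These are the limiting laws behind the three trends found numerically in [6].

## 4 Conclusion and discussion

For every gravitational coupling, the flat brane of the model (1.1) exists exactly when $a<a_*$, within the range $0<a<9a_c/8$. The critical value is fixed by the single first-order equation (2.4). The strict inequality $a_*<a_c$ needs no smallness assumption.

There is no brane at $a_*$. Below $a_*$, any two branes at the same temperature have thicknesses that differ by $o(1)$ as $a\to a_*$. Inverting (2.7) gives $\delta\sim2mL\,\delta_0e^{-2mL}$, so very different thicknesses correspond to exponentially close temperatures. This is a likely reason for the apparent non-uniqueness in [6].

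Three questions remain open here. We have not proved exact uniqueness for $a<a_*$. We have not considered asymmetric walls, or walls that leave the half plane $\phi_R\le0$ or have additional zeros of $\phi_I$. For AdS branes we have shown only that the criterion $\phi_I'(0)=0$ is never met, and we have not located their splitting point.

## Appendix: The relation between $a_*$ and $a_c$

Rescale $r$ by $b/2c$ and $a$ by $a_c$. This sets $b=2$, $c=1$ and $\kappa=g$. With $W=\sqrt2\,g\,\Pi$ and $C=0$, equation (2.4) becomes

$$\Pi'^2-4g\Pi^2=r^2(1-r)^2-(1-a)r^2. \tag{A.1}$$

Write $\Pi=\sum g^n\Pi_n$ and $a=1-\sum_{n\ge1}d_ng^n$, with $\Pi_n(0)=0$. Then $\Pi_0'=r(1-r)$, and for $n\ge1$

$$2\Pi_0'\Pi_n'=4\sum_{i+j=n-1}\Pi_i\Pi_j-\sum_{\substack{i+j=n\\ i,j\ge1}}\Pi_i'\Pi_j'-d_nr^2 .$$

Choose $d_n$ so that the right side vanishes at $r=1$. By induction, each $\Pi_n$ is then a polynomial divisible by $r^2$. The first two corrections are

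$$\Pi_1'=\frac r{18}\,(-1-r+8r^2-4r^3),$$

$$\Pi_2'=\frac r{3240}\,(-29-39r-144r^2-104r^3+336r^4-112r^5).$$

At $r=1$ we have

$$\Pi_0=\frac16,\quad \Pi_1=\frac{11}{540},\quad \Pi_1'=\frac19,\quad \Pi_2=-\frac{443}{32400},\quad \Pi_2'=-\frac{23}{810}.$$

Therefore

$$d_1=4\Pi_0^2=\frac19,\qquad d_2=8\Pi_0\Pi_1-\Pi_1'^2=\frac2{135},$$

$$d_3=8\Pi_0\Pi_2+4\Pi_1^2-2\Pi_1'\Pi_2'=-\frac{187}{18225}.$$

To bound the remainder, let $\tilde\Pi$ and $\tilde a$ be the two series truncated after order $g^3$. They satisfy (A.1) on $[0,5/4]$ up to an error $O(g^4r^2)$. For small $g$, the derivative $\tilde\Pi'$ is positive up to its only zero $r_1=1+O(g)$ in $(0,5/4]$. Also $|\tilde\Pi|\le\tilde\Pi(r_1)$ on that interval. Let $K$ be a sufficiently large constant.

For $a=\tilde a-Kg^4$, the function $\sqrt2g\tilde\Pi$ is a strict supersolution of (2.4) on $(0,r_1]$. So $D<\tilde\Pi'^2$ as long as the solution exists, and $D$ must vanish by $r=r_1$. An overshoot has $D>0$ for all $r>0$, because $U$ and $W$ both increase beyond $\phi_0$. Hence $a\le a_*$.

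For $a=\tilde a+Kg^4$, the same function is a strict subsolution on $(0,r_1]$. Since $W$ is increasing, $W\ge\sqrt2g|\tilde\Pi|$ on $(0,5/4]$, and therefore $D>\tilde\Pi'^2\ge0$ there. This interval contains $\phi_0$, so the solution overshoots and $a>a_*$. This proves (2.6).

Both [4] and [6] take $b=2$ and $c=1$. The table compares their values with the cubic polynomial in (2.6).

| Reference | $g$ | Cubic polynomial | Published numerical $a_*$ |
|---|---|---|---|
| [6] | $1/3$ | $0.961697$ | $0.9617$ |
| [4] | $2/3$ | $0.922382$ | $0.9223822740$ |

We have not computed the constant $K$, so the table is a comparison and not a certified enclosure.
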